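\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\al}{{\alpha}}
\newcommand{\lm}{{\lambda}}
\newcommand{\Deg}{{\mathrm{Deg}}}

\begin{document}
\title[Magnetic sparseness via a two-point inequality]{Magnetic sparseness of graphs via a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A63, 47B25, 05C63}
\keywords{discrete Laplacian, magnetic, sparse, frustration index, functional inequality}

\begin{abstract}\noindent
We give a short proof of a theorem of Bonnefont, Gol\'enia, Keller, Liu and M\"unch. It characterizes magnetic sparseness of a graph by a lower bound on the magnetic $p$-energy and, for $p=2$, by the form domain. The proof sums one additive inequality for two complex numbers over the edges, and it yields the original constants. An example shows that the constant in the energy bound is asymptotically optimal.
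\end{abstract}

\maketitle

\section{Introduction}

Isoperimetric methods are a basic tool for magnetic operators on graphs. They lead to Cheeger inequalities on discrete graphs \cite{BSS,LLPP} and on metric graphs \cite{Da}, as well as to Sobolev inequalities \cite{CD}. The magnetic field enters through the frustration index, which goes back to Harary's work on signed graphs \cite{Ha}.

Bonnefont, Gol\'enia, Keller, Liu and M\"unch \cite{BGKLM} combined this index with the sparseness condition of \cite{BGK}. They showed that the resulting condition holds if and only if the magnetic $p$-energy dominates a multiple of the vertex degree up to a bounded term. For $p=2$, this means that the form domain is the $\ell^2$ space weighted by the degree and the measure. We give a simpler proof of their theorem, for all $p\in[1,\infty)$, for form bounded potentials and with the same explicit constants.

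The only earlier proof we know of is the original one. It derives a co-area inequality in product form from an inequality of Amghibech \cite{Am}, and then applies H\"older's inequality over edges and vertices. After a case distinction, the result is raised to the $p$-th power and linearized. Finally, a perturbation lemma restores the negative part of the potential. Our argument is linear in the graph throughout, so these steps are not needed. The energy and the degree are the values of one positive linear functional at $|z-w|^p$ and at $|z|^p+|w|^p$. It therefore suffices to prove one additive inequality for $z,w\in\C$. The positive part of the potential is the case $w=0$ of this inequality, and the negative part is restored by a convex combination. If one does not ask for explicit constants, the inequality even follows from compactness alone.

Several ingredients come from earlier work. We round a function at a threshold as in \cite{Tr,BSS,LLPP,BGKLM}, and we split $|z-w|^2$ into a radial and an angular part as in \cite{BSS,BGKLM}. Writing $r^p-s^p$ as an average over $[s,r]$ is also the first step in the proof of Amghibech's inequality in \cite[Lemma~3.8]{KM}, and using Young's inequality in place of H\"older's is a standard device. The test functions for the converse implication and the Banach space argument for the form domain are those of \cite{BGK,BGKLM}.

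Section~\ref{s:setup} fixes the notation and rewrites sparseness as a functional inequality. We state the theorem in Section~\ref{s:result} and prove it in Section~\ref{s:proof}. Section~\ref{s:example}, which is not used in the proof, contains an example on the optimality of the constant.

\section{Set up and notation}\label{s:setup}

\subsection{Magnetic forms}
A \emph{magnetic graph} $(b,\theta,q,m)$ over a discrete set $X$ consists of
\begin{itemize}
\item symmetric edge weights $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for every $x$,
\item an antisymmetric magnetic potential $\theta:X\times X\to\R/2\pi\Z$,
\item a potential $q:X\to\R$, with positive and negative parts $q_\pm$,
\item a measure $m:X\to(0,\infty)$.
\end{itemize}
Let $p\in[1,\infty)$. We write $C_c(X)$ for the finitely supported functions $X\to\C$, $\|\cdot\|_p$ for the norm of $\ell^p(X,m)$, and $\langle g,f\rangle=\sum_x g(x)f(x)m(x)$. The \emph{magnetic $p$-energy} of $f\in C_c(X)$ is
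\[
Q_{p,\theta}(f)=\frac12\sum_{x,y\in X}b(x,y)|f(x)-e^{i\theta(x,y)}f(y)|^p+\langle q,|f|^p\rangle,
\]
and we use the two degrees
\[
\Deg(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)+q(x),\qquad
\deg^{(+)}(x)=\sum_{y\in X}b(x,y)+q_+(x)m(x).
\]

We regard $q_+m$ as the weight of edges to an extra point at which all functions vanish. Accordingly, for $f\in C_c(X)$ and a function $F=F(z,w)\geq0$ on $\C^2$, we put
\[
S_f(F)=\frac12\sum_{x,y\in X}b(x,y)F\big(f(x),e^{i\theta(x,y)}f(y)\big)+\sum_{x\in X}q_+(x)m(x)F\big(f(x),0\big).
\]
This is monotone in $F$ and respects positive linear combinations. We need the two finite quantities
\[
E_p(f)=S_f\big(|z-w|^p\big),\qquad
M_p(f)=S_f\big(|z|^p+|w|^p\big)=\sum_{x\in X}\deg^{(+)}(x)|f(x)|^p,
\]
where the last equality uses the symmetry of $b$. They satisfy
\begin{equation}\label{e:split}
Q_{p,\theta}(f)=E_p(f)-\langle q_-,|f|^p\rangle,\qquad
\langle\Deg,|f|^p\rangle=M_p(f)-\langle q_-,|f|^p\rangle.
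\end{equation}

For $\al\in(0,1)$, we write $q\in\mathcal K_\al^{p,\theta}$ if, for some $C_\al\ge0$,
\begin{equation}\label{e:K}
\langle q_-,|f|^p\rangle\le\al E_p(f)+C_\al\|f\|_p^p,\qquad f\in C_c(X).
\end{equation}
If this holds for $p=2$, then $(1-\al)E_2-C_\al\|\cdot\|_2^2\le Q_{2,\theta}\le E_2$, so the form norms of $Q_{2,\theta}$ and $E_2$ are equivalent. The form $E_2$ is lower semicontinuous on $\ell^2(X,m)$ by Fatou's lemma, hence closable. Thus $Q_{2,\theta}$ has a closure $Q_\theta$ (cf.\ \cite[Proposition~2.8]{GKS}), and $D(Q_\theta)\subseteq\ell^2(X,m)$ is the completion of $C_c(X)$ in the norm $(E_2+\|\cdot\|_2^2)^{1/2}$.

\subsection{Frustration indices and magnetic sparseness}
Let $\T$ be the unit circle in $\C$. The \emph{$p$-frustration index} of a finite set $W\subseteq X$ is
\[
\iota_{p,\theta}(W)=\min_{\tau:W\to\T}\frac12\sum_{x,y\in W}b(x,y)|\tau(x)-e^{i\theta(x,y)}\tau(y)|^p.
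\]
Let $\partial W$ be the set of ordered pairs with exactly one entry in $W$. The value of a non-negative function on a set means its sum over that set.

\begin{defi}[\cite{BGKLM}]
For $a,k\ge0$, a magnetic graph is \emph{$(a,k)_p$-magnetic-sparse} if every finite $W\subseteq X$ satisfies
\[
b(W\times W)\le(1+a)\iota_{p,\theta}(W)+a\Big(\frac12b(\partial W)+(q_+m)(W)\Big)+km(W).
\]
\end{defi}

Call $g\in C_c(X)$ a \emph{phase function} if its values lie in $\T\cup\{0\}$. Put $B(W)=\frac12b(\partial W)+(q_+m)(W)$. Every phase function $g$ with support $W$ has $M_p(g)=b(W\times W)+B(W)$ and $\|g\|_p^p=m(W)$, and the minimum of $E_p(g)$ over these $g$ is $\iota_{p,\theta}(W)+B(W)$. Adding $B(W)$ to both sides in the definition, we see that $(a,k)_p$-magnetic sparseness is equivalent to
\begin{equation}\label{e:sparse}
M_p(g)\le(1+a)E_p(g)+k\|g\|_p^p\qquad\text{for all phase functions }g.
\end{equation}

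\section{Functional inequalities and magnetic sparseness}

\subsection{Main result}\label{s:result}
For $a\ge0$ and $p\in[1,\infty)$, let
\[
\Lambda=2^{1-p}(p^2+1)^{p/2}(1+a)^p.
\]
Since $p^p\ge e^{p-1}\ge2^{p-1}$, we have $\Lambda>1$. We prove \cite[Theorem~3.1]{BGKLM} in the following form.

\begin{thm}\label{main}
Let $p\in[1,\infty)$ and $\al\in(0,1)$, and let $(b,\theta,q,m)$ be a magnetic graph with $q\in\mathcal K_\al^{p,\theta}$. Then \emph{(i)}, \emph{(i')} and \emph{(ii)} below are equivalent.
\begin{itemize}
\item[(i)] The graph is $(a,k)_1$-magnetic-sparse for some $a,k\ge0$.
\item[(i')] The graph is $(a',k')_p$-magnetic-sparse for some $a',k'\ge0$.
\item[(ii)] For some $\tilde a\in(0,1)$ and $\tilde k\ge0$,
\[
(1-\tilde a)\langle\Deg,|f|^p\rangle-\tilde k\|f\|_p^p\le Q_{p,\theta}(f),\qquad f\in C_c(X).
\]
\end{itemize}
If $p=2$, a further equivalent condition is
\begin{itemize}
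\item[(iii)] $D(Q_\theta)=\ell^2(X,\deg^{(+)})\cap\ell^2(X,m)$.
\end{itemize}
Given $a$ and $k$ as in \emph{(i)}, statement \emph{(i')} holds with $k'=pk$ and every $a'\ge\Lambda-1$, in particular with $a'=(\Lambda-\al)/(1-\al)$. Statement \emph{(ii)} holds with
\[
\tilde a=1-\frac{1-\al}{\Lambda-\al},\qquad
\tilde k=(1-\tilde a)pk+\tilde aC_\al.
\]
If $k=0$ and $q\ge0$, the choice $C_\al=0$ gives $k'=\tilde k=0$.
\end{thm}

\begin{rem}
In \cite{BGKLM} the weight in (iii) is written as $\deg+q_-$, where $\deg=m\,\Deg$. The term $q_-$ has to be read as the measure $q_-m$, as the proof there requires. This gives our $\deg^{(+)}$.
\end{rem}

\subsection{A two-point inequality}\label{s:proof}
For $z\in\C$ and $t>0$, let $[z]_t=z/|z|$ if $|z|^p>t$, and $[z]_t=0$ otherwise. This rounding commutes with multiplication by elements of $\T$, and $\int_0^\infty|[z]_t|\,dt=|z|^p$. Define
\[
\rho(z,w)=\int_0^\infty\big|[z]_t-[w]_t\big|\,dt.
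\]

\begin{lemma}\label{l:two}
For all $z,w\in\C$,
\[
p(1+a)\rho(z,w)\le\Lambda|z-w|^p+(p-1)\big(|z|^p+|w|^p\big).
\]
\end{lemma}

\begin{proof}
By symmetry, let $z=ru$ and $w=sv$ with $r\ge s\ge0$ and $u,v\in\T$. The integrand in $\rho$ equals $|u-v|$ for $t<s^p$, equals $1$ for $s^p\le t<r^p$, and vanishes afterwards. So, with $\xi=(1-\lm)s+\lm r\ge s$ and $0^0=1$,
\begin{equation}\label{e:rho}
\rho(z,w)=r^p-s^p+s^p|u-v|\le\big(p(r-s)+s|u-v|\big)\int_0^1\xi^{p-1}\,d\lm.
\end{equation}
Since $|z-w|^2=(r-s)^2+rs|u-v|^2$ and $rs\ge s^2$, the Cauchy--Schwarz inequality in $\R^2$ bounds the bracket by $\sqrt{p^2+1}\,|z-w|$. Put $L=\frac12(1+a)\sqrt{p^2+1}\,|z-w|$, so that $2L^p=\Lambda|z-w|^p$. Then
\[
p(1+a)\rho(z,w)\le2\int_0^1pL\xi^{p-1}\,d\lm
\le2\int_0^1\big(L^p+(p-1)\xi^p\big)\,d\lm
\le2L^p+(p-1)(r^p+s^p),
\]
by Young's inequality and the convexity bound $\xi^p\le(1-\lm)s^p+\lm r^p$.
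\end{proof}

\begin{lemma}\label{l:sum}
Every $(a,k)_1$-magnetic-sparse graph satisfies
\[
M_p(f)\le\Lambda E_p(f)+pk\|f\|_p^p,\qquad f\in C_c(X).
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:sparse}, with exponent $1$, to the phase function $x\mapsto[f(x)]_t$ and integrate over $t>0$. By Tonelli's theorem and the two properties of the rounding,
\[
M_p(f)\le(1+a)S_f(\rho)+k\|f\|_p^p.
\]
Multiplying by $p$ and applying $S_f$ to Lemma~\ref{l:two} gives
\[
pM_p(f)\le\Lambda E_p(f)+(p-1)M_p(f)+pk\|f\|_p^p.
\]
Subtract $(p-1)M_p(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that each statement is equivalent to the existence of $A>1$ and $K\ge0$ with
\begin{equation}\label{e:star}\tag{$*$}
M_p(f)\le AE_p(f)+K\|f\|_p^p,\qquad f\in C_c(X).
\end{equation}

(i) $\Rightarrow$ \eqref{e:star}: This is Lemma~\ref{l:sum}, with $A=\Lambda$ and $K=pk$.

\eqref{e:star} $\Rightarrow$ (i'): Restricting to phase functions gives \eqref{e:sparse} with $k'=K$ and any $a'\ge A-1$.

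(i') $\Rightarrow$ (i): For a phase function $g$, the numbers $M_p(g)$ and $\|g\|_p^p$ do not depend on $p$. Moreover, $E_p(g)\le2^{p-1}E_1(g)$, because $|z-w|\le2$ on $\T\cup\{0\}$. Now use \eqref{e:sparse}.

\eqref{e:star} $\Leftrightarrow$ (ii): By \eqref{e:split}, the inequality in (ii) reads
\[
(1-\tilde a)M_p(f)+\tilde a\langle q_-,|f|^p\rangle\le E_p(f)+\tilde k\|f\|_p^p.
\]
Dropping the second term gives \eqref{e:star}. Conversely, add $1-\tilde a$ times \eqref{e:star} to $\tilde a$ times \eqref{e:K}, where $\tilde a=1-\frac{1-\al}{A-\al}\in(0,1)$. Since $(1-\tilde a)A+\tilde a\al=1$, the result is the displayed inequality with $\tilde k=(1-\tilde a)K+\tilde aC_\al$.

\eqref{e:star} $\Leftrightarrow$ (iii) for $p=2$: The left and right sides of (iii) are the completions of $C_c(X)$, inside $\ell^2(X,m)$, in the norms $(E_2+\|\cdot\|_2^2)^{1/2}$ and $(M_2+\|\cdot\|_2^2)^{1/2}$. From $|z-w|^2\le2(|z|^2+|w|^2)$ we get $E_2\le2M_2$, so the right side is continuously included in the left. By the bounded inverse theorem, this inclusion is onto if and only if the two norms are equivalent on $C_c(X)$, that is, if and only if \eqref{e:star} holds.

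The stated constants are those obtained from $A=\Lambda$ and $K=pk$.
\end{proof}

\begin{rem}
The estimates in Lemma~\ref{l:two} serve only to produce the constants. By the equality in \eqref{e:rho}, the function $\rho$ is continuous, homogeneous of degree $p$ and zero on the diagonal. Hence $\rho(z,w)/|z-w|^p$ is bounded on the compact set where $|z|^p+|w|^p=1$ and $2(1+a)\rho(z,w)\ge1$. By homogeneity, there is $A>1$ with
\[
2(1+a)\rho(z,w)\le A|z-w|^p+|z|^p+|w|^p,\qquad z,w\in\C.
\]
The proof of Lemma~\ref{l:sum}, with the factor $2$ in place of $p$, then gives \eqref{e:star} with $K=2k$.
\end{rem}

\section{An example}\label{s:example}

We show that the factor $2^{1-p}(p^2+1)^{p/2}$ in Lemma~\ref{l:sum} cannot be replaced by a smaller one, whatever constant is allowed in front of $\|f\|_p^p$.

\begin{eg}[A chain of magnetic squares]
Let $\delta\in(0,\pi/4)$, $\beta=e^{p^2\delta}$ and $\kappa=\sin2\delta$. Take $X=\Z\times\{-1,1\}$, $m=1$ and $q=0$. The edges join $x=(n,\sigma)$ to $y=(n+1,\sigma')$, with $b(x,y)=\beta^n$ and $\theta(x,y)=\sigma\sigma'\delta$. Then $\deg^{(+)}(n,\sigma)=2(1+\beta^{-1})\beta^n$, and the levels $n$ and $n+1$ span a cycle of length four along which $\theta$ sums to $4\delta$.

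Let $g$ be a phase function, let $\nu_n\in\{0,1,2\}$ count the points of its support on level $n$, and let $e_n$ be the sum of $|g(x)-e^{i\theta(x,y)}g(y)|$ over the four edges of this cycle. We claim that
\[
e_n\ge(2-\kappa)(\nu_n-\nu_{n+1})+\kappa\nu_{n+1}.
\]
If $(\nu_n,\nu_{n+1})=(2,2)$, the triangle inequality around the cycle gives $e_n\ge|1-e^{4i\delta}|=2\kappa$. The cases $(0,0)$ and $(2,0)$ give $e_n=0$ and $e_n=4$. In all other cases, at least two edges leave the support, so $e_n\ge2$, while the right side is at most $2$. This proves the claim.

Now $E_1(g)=\sum_n\beta^ne_n$ and $M_1(g)=2(1+\beta^{-1})\sum_n\beta^n\nu_n$. Summing the claim and using \eqref{e:sparse}, we find that the graph is $(a,0)_1$-magnetic-sparse with
\[
1+a=\frac{2(\beta+1)}{(2-\kappa)(\beta-1)+\kappa}\sim\frac2{(p^2+1)\delta},\qquad\delta\to0.
\]
Hence $\Lambda\sim2(p^2+1)^{-p/2}\delta^{-p}$.

On the other hand, let $f_N(n,\sigma)=e^{-p\delta n}$ for $0\le n\le N$, and $f_N=0$ elsewhere. Then $\|f_N\|_p$ is bounded in $N$, and
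\[
M_p(f_N)=4(N+1)(1+\beta^{-1}),\qquad
E_p(f_N)=4N|1-e^{(i-p)\delta}|^p+4(1+\beta^{-1}).
\]
Letting $N\to\infty$ shows that every $A$ in \eqref{e:star} satisfies
\[
A\ge\frac{1+\beta^{-1}}{|1-e^{(i-p)\delta}|^p}\sim2(p^2+1)^{-p/2}\delta^{-p}\sim\Lambda,\qquad\delta\to0.
\]
\end{eg}

\end{document}
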